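\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\MA{{\mathcal A}}
\def\MF{{\mathcal F}}
\def\MG{{\mathcal G}}
\def\ML{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\ub{{\bf u}}
\def\tb{{\bf t}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sign}{sign}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Growth of Markov complexity of monomial curves]{The order of growth of
the Markov complexity of monomial curves in $\mathbb{A}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
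The Markov complexity of a monomial curve in $\mathbb{A}^3$ is at most three,
while Kosta and Thoma showed that in $\mathbb{A}^n$, $n\ge4$, it is unbounded.
Their examples give a lower bound of order $\sqrt a$, where $a$ is the largest
exponent. We determine the true order of growth in every dimension: the largest
Markov complexity of a monomial curve in $\mathbb{A}^n$ with exponents at most
$a$ is $\Theta_n(a^{n-3})$. This order is attained by consecutive exponents, and
also by complete intersections. For integer matrices of rank $d\geq 2$ with $n$
columns and entries of absolute value at most $a$, the corresponding order is
$a^{d(n-d-1)}$. For each fixed $n\ge4$, this answers a question of Onn, Thoma
and Vladoiu up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Diaconis and Sturmfels \cite{DS} showed that the moves needed to connect all
contingency tables with given marginals correspond to the generators of a toric
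ideal. Such a set of moves is called a Markov basis. Aoki and Takemura \cite{AT}
discovered that for $3\times3\times r$ tables the number of layers involved in a
move stays bounded as $r$ grows. Santos and Sturmfels \cite{SS} proved that this
happens for the higher Lawrence liftings of every matrix $A$. The optimal bound
is the Markov complexity $m(A)$. It is at most the Graver complexity $g(A)$, an
invariant that also governs $n$-fold integer programming, see \cite{BO,Onn}.

Lower bounds for $m(A)$ usually come from indispensable moves, which were studied
in \cite{HS,CKT,CTV}. General upper bounds have come from $g(A)$. These can be far
from the truth. Charalambous, Thoma and Vladoiu \cite{CTV} proved that monomial
curves in $\mathbb{A}^3$ have Markov complexity at most three, although their
Graver complexity is unbounded.

Kosta and Thoma \cite[Theorem 4.1]{KT} proved that the Markov complexity of
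monomial curves in $\mathbb{A}^4$ is unbounded, and deduced the same for
$\mathbb{A}^n$, $n\geq4$. They showed that the complete intersection
$(1,k,k^2-k,k^2-1)$ has Markov complexity at least $k$. Let $M_n(a)$ denote the
largest Markov complexity of a monomial curve $(a_1,\ldots,a_n)$ with all
$a_i\le a$. Their result gives a lower bound of order $\sqrt a$ for $M_n(a)$, in
every dimension $n\geq 4$. Onn, Thoma and Vladoiu \cite{OTV} then found
$2\times4$ matrices with entries at most $a$ and Markov complexity at least $a$,
and obtained unboundedness for all ranks $d\le n-2$, $n\geq4$. They also bounded
$m(A)$ in terms of the number $n$ of columns and the largest absolute value $a$
of an entry, and asked for the best such bound $f(a,n)$
\cite[Theorem 7.2, Question 7.3]{OTV}. For curves, \cite[Theorem 3]{SS} and two
applications of \cite[Lemma 2]{EHK} give $M_n(a)=O_n(a^n)$.

Our main result determines the exponent.

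\medskip
\noindent\textbf{Theorem~\ref{main}.} \emph{For all $n\ge3$ and $a\geq1$,
\[
M_n(a)\le 18\,n^{16}\,(2n^2a)^{n-3}.
\]
If $n\ge4$ and $a>4n^4$, then each of the curves
\[
(a-n+1,a-n+2,\ldots,a)\qquad\text{and}\qquad(1,a-n+2,\ldots,a)
\]
has Markov complexity at least $(a/3n^4)^{n-3}$. In particular
$M_n(a)=\Theta_n(a^{n-3})$ for every $n\ge3$.}
\medskip

Here the constants in $O_n$ and $\Theta_n$ depend only on $n$, and $a\to\infty$.
We have not optimised them. Boundedness in $\mathbb{A}^3$ and unboundedness in
$\mathbb{A}^4$ are thus the first two cases of one formula, and the growth in
$\mathbb{A}^4$ is linear. The upper bound cannot be obtained from the Graver
complexity, whose maximum has order $a^{n-2}$ (Remark~\ref{gravercurve}). This
gap of a factor $a$ is special to rank one.

\medskip
\noindent\textbf{Theorem~\ref{matrices}.} \emph{Let $n\geq4$ and
$2\le d\le n-2$. The largest Markov complexity of an integer matrix of rank $d$
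with $n$ columns and entries of absolute value at most $a$ is
$\Theta_n(a^{d(n-d-1)})$. Consequently
$f(a,n)=\Theta_n\big(a^{\lfloor (n-1)^2/4\rfloor}\big)$.}
\medskip

For the lower bounds we use a mechanism of Ho\c{s}ten and Sullivant
\cite[Theorem 3.11]{HS}, which also appears in \cite{OTV}: a primitive relation
among vectors with two-element fibers gives an indispensable move. The vectors
we use may have large fibers, so we introduce a linear cost whose minimum on each
of these fibers is attained at exactly two points. For the upper bound we apply
the pigeonhole principle to partial sums, as is done with the Steinitz lemma in
\cite{EW,EHK}. We need a monotone form of that lemma, which we prove by a vertex
argument in the spirit of \cite{GS}. The factor $a$ is saved because a vector with
three coordinates has, up to sign, at most one positive entry. This fact also
underlies the study of curves in $\mathbb{A}^3$ in \cite{He,CTV}.

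Section~\ref{prelim} fixes the notation and recalls two criteria for membership
in a Markov basis. Section~\ref{family} studies the curves that give the lower
bound, and Section~\ref{steinitz} contains the monotone Steinitz lemma. The main
theorem is proved in Section~\ref{curves}, and Section~\ref{higher} treats
matrices of higher rank.

\section{Preliminaries}
\label{prelim}

Let $A$ be an integer matrix with $n$ columns and let $\ML(A)=\Ker_\ZZ(A)$. We
write $v(j)$ for the $j$-th coordinate of a vector $v$, and $v=v^+-v^-$ with
$v^+,v^-$ nonnegative and of disjoint supports. The \emph{fiber} of
$v\in\ML(A)$ is $\MF_v=\{t\in\NN^n: v^+-t\in\ML(A)\}$. A \emph{monomial curve} in
$\mathbb{A}^n$ is identified with its row of exponents $\MA=(a_1,\ldots,a_n)$,
which are positive integers. For a curve, every nonzero element of $\ML(\MA)$ has
both a positive and a negative coordinate.

A \emph{Markov basis} of $A$ is a subset of $\ML(A)$ whose binomials
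$x^{v^+}-x^{v^-}$ generate the toric ideal $I_A$. Equivalently, its elements and
their negatives connect every fiber \cite[Theorem 3.1]{DS}. Identifying $v$ with
$-v$, the \emph{universal Markov basis} $\MM(A)$ is the union of the minimal Markov
bases, and $v$ is \emph{indispensable} if it lies in all of them. A sum
$v=\sum v_i$ is \emph{conformal} if $v^+=\sum v_i^+$ and $v^-=\sum v_i^-$. The
\emph{Graver basis} $\MG(A)$ consists of the nonzero elements of $\ML(A)$ that are
not conformal sums of two nonzero elements of $\ML(A)$.

For $r\geq2$, the $r$-th \emph{Lawrence lifting} of $A$ is
\[
A^{(r)}=\begin{pmatrix}A&&\\&\ddots&\\&&A\\ I_n&\cdots&I_n\end{pmatrix},
\]
with $r$ copies of $A$. An element $\ub\in\ML(A^{(r)})$ is an $r\times n$ matrix
whose rows $u_1,\ldots,u_r$ lie in $\ML(A)$ and add up to zero. Its \emph{type} is
the number of its nonzero rows. The fiber $\MF_\ub$ consists of the matrices
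$\tb\in\NN^{r\times n}$ whose rows satisfy
\[
u_\rho^+-t_\rho\in\ML(A)\ \text{ for all }\rho,\qquad
\sum_\rho t_\rho=\sum_\rho u_\rho^+ .
\]
The \emph{Markov complexity} $m(A)$ and the \emph{Graver complexity} $g(A)$ are the
largest types that occur in $\MM(A^{(r)})$ and in $\MG(A^{(r)})$, over all $r$.
The ideal of $A^{(r)}$ is homogeneous in the standard grading, and
$m(A)\le g(A)<\infty$, see \cite{SS}.

The following criteria are special cases of results in \cite{CKT,CTV}.

\begin{Proposition}\label{criteria}
Let $\ub\in\ML(A^{(r)})$ be nonzero.
\begin{enumerate}
\item[(i)] If $\MF_\ub=\{\ub^+,\ub^-\}$, then $\ub$ is indispensable.
\item[(ii)] If the support of some $\tb\in\MF_\ub$ meets both $\supp\ub^+$ and
$\supp\ub^-$, then $\ub\notin\MM(A^{(r)})$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In (i), the fiber can only be connected by $\pm\ub$. In (ii), each of
$x^{\ub^+}-x^{\tb}$ and $x^{\tb}-x^{\ub^-}$ is a variable times an element of the
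toric ideal. By the graded Nakayama lemma, their sum is not a minimal generator.
\end{proof}

Given $\ub\in\ML(A^{(r)})$, write each nonzero row as a conformal sum of elements
of $\MG(A)$. We call the list $g_1,\ldots,g_R$ of all the summands a
\emph{splitting} of $\ub$. Then $\sum g_i=0$, and $R$ is at least the type of
$\ub$. For curves, the $g_i$ are bounded by a classical result of Lambert
\cite{La}, whose proof we recall.

\begin{Lemma}\label{lambert}
If $\MA$ is a monomial curve with exponents at most $a$ and $g\in\MG(\MA)$, then
$|g(j)|\le a$ for all $j$.
\end{Lemma}

\begin{proof}
Take $|g(j)|$ copies of $\sign(g(j))a_j$ for each $j$. Add these terms one at a
time, using a positive term when the current sum is $\le0$ and a negative term
otherwise. The sums met just before adding a term lie in $\{1-a,\ldots,a\}$, and
they are distinct because $g\in\MG(\MA)$. So there are at most $a$ positive terms
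and at most $a$ negative terms.
\end{proof}

\section{The family of monomial curves
$(1+\varepsilon N,N,N-1,\ldots,N-n+2)$}
\label{family}

In this section $n\ge4$ and $s=n-2$. The coordinates of $\ZZ^n$ are indexed by
$*,0,1,\ldots,s$, and $e_*,e_0,\ldots,e_s$ are the unit vectors. Fix
$\varepsilon\in\{0,1\}$ and integers $\gamma\ge1$, $b\ge0$, $N>b+n$. For curves we
shall take $b=0$; positive $b$ is needed only in Section~\ref{higher}. Let
\[
B=\begin{pmatrix}\alpha\\ \beta\\ c\end{pmatrix}
=\begin{pmatrix}
\varepsilon&1&1&1&\cdots&1\\
1&0&-1&-2&\cdots&-s\\
\gamma&0&0&1&\cdots&\binom s2
\end{pmatrix},
\qquad
\zeta=\begin{pmatrix}1\\-N\\-\gamma b\end{pmatrix},
\]
so that $\beta(j)=-j$ and $c(j)=\binom j2$ for $0\le j\le s$. Our curves are
\[
\MA_{N,\varepsilon}=N\alpha+\beta=(1+\varepsilon N,\,N,\,N-1,\ldots,N-s),
\]
and the row $c$ plays the role of a cost. The lattice
\[
\Lambda=\{z\in\ZZ^n: Bz\in\ZZ\zeta\}
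\]
has rank $n-2$ and is contained in $\ML(\MA_{N,\varepsilon})$. We also put
$w=c-\gamma\beta$. Its entries are
\[
w(*)=w(0)=0,\qquad w_j:=w(j)=\gamma j+\tbinom j2>0\quad(1\le j\le s).
\]

We call $z\in\ZZ^n$ \emph{admissible} if $Bz=\zeta$,
$\supp z^-\subseteq\{*,0\}$, and $\supp z^+\subseteq\{k,k+1\}$ for some
$1\le k\le s-1$.

\begin{Lemma}\label{twopoints}
Let $z$ be admissible and let $t\in\NN^n$ satisfy
\[
Bt=Bz^-+\ell\zeta-(0,0,\delta)^T
\]
with $\ell\in\ZZ$ and $\delta\ge0$. Then $t=z^+$ or $t=z^-$.
\end{Lemma}

\begin{proof}
Put $\varphi=c+k\beta+\binom{k+1}2\alpha$. Then $\varphi(*)>0$, and
$\varphi(j)=(j-k)(j-k-1)/2$ for $0\le j\le s$. Hence $\varphi\ge0$, with zeros
exactly at $k$ and $k+1$. We have $w\cdot z^-=\varphi\cdot z^+=0$, so $Bz=\zeta$
gives
\[
w\cdot z^+=\gamma(N-b)>0,\qquad
\varphi\cdot z^-=\gamma b+kN-\tbinom{k+1}{2}>0 .
\]
Since $Bt=\ell Bz^++(1-\ell)Bz^--(0,0,\delta)^T$, we get
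\[
0\le w\cdot t=\ell\,(w\cdot z^+)-\delta,\qquad
0\le\varphi\cdot t=(1-\ell)(\varphi\cdot z^-)-\delta .
\]
Therefore $\ell\in\{0,1\}$ and $\delta=0$. If $\ell=0$, then $t$ is supported on
$\{*,0\}$ and $Bt=Bz^-$. These two columns of $B$ are linearly independent, so
$t=z^-$. If $\ell=1$, then $t$ is supported on $\{k,k+1\}$ and $Bt=Bz^+$, so
$t=z^+$ in the same way.
\end{proof}

\begin{Lemma}\label{relation}
Let $z_0,\ldots,z_l$ be admissible vectors whose linear relations form a
one-dimensional space, spanned by the primitive integer vector $\lambda$. Let
$\ub$ be the matrix that has $|\lambda_i|$ rows equal to $\sign(\lambda_i)z_i$ for
each $i$. Let $\tb$ be a nonnegative integer matrix of the same size and with the
same column sums as $\ub^+$. Assume that either
\begin{enumerate}
\item[(i)] $u_\rho^+-t_\rho\in\Lambda$ for all $\rho$, or
\item[(ii)] $b=0$ and $u_\rho^+-t_\rho\in\ML(\MA_{N,\varepsilon})$ for all $\rho$.
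\end{enumerate}
Then $\tb=\ub^+$ or $\tb=\ub^-$. In particular, if $b=0$, then $\ub$ is
indispensable and $m(\MA_{N,\varepsilon})\ge\sum_i|\lambda_i|$.
\end{Lemma}

\begin{proof}
We first show that $t_\rho\in\{u_\rho^+,u_\rho^-\}$ for all $\rho$. In case (i)
this is Lemma~\ref{twopoints} with $\delta=0$.

In case (ii), let $u_\rho=\pm z$ with $z$ admissible. Since $b=0$, we have
$c\cdot z^+=c\cdot z^-=c\cdot u_\rho^+$. Put $\ell=\alpha\cdot(t_\rho-z^-)$. As
$t_\rho-z^-\in\ML(\MA_{N,\varepsilon})$, we have $\beta\cdot(t_\rho-z^-)=-\ell N$.
So if $c\cdot t_\rho\le c\cdot u_\rho^+$, then Lemma~\ref{twopoints} applies and
gives $t_\rho\in\{z^+,z^-\}$. Thus $c\cdot t_\rho\ge c\cdot u_\rho^+$ always
holds, with equality only if $t_\rho\in\{u_\rho^+,u_\rho^-\}$. The column sums of
$\tb$ and $\ub^+$ agree, so equality holds for every $\rho$.

Now the rows $u_\rho$ for which $t_\rho=u_\rho^-$ add up to zero. They give an
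integer relation $\mu$ among the $z_i$, with each $\mu_i$ between $0$ and
$\lambda_i$. This forces $\mu=0$ or $\mu=\lambda$, that is, $\tb=\ub^+$ or
$\tb=\ub^-$. The last assertion follows from Proposition~\ref{criteria}(i).
\end{proof}

It remains to find admissible vectors whose relation has large coefficients. By
Bertrand's postulate we can choose $\gamma$ so that
\begin{equation}\label{gamma}
\gamma-1\ \text{ is a prime with }\ n^2/2<\gamma-1<n^2 .
\end{equation}

\begin{Lemma}\label{large}
Assume \eqref{gamma}, $\varepsilon b=0$ and $P:=N-b\ge4n^4$. Then there are
admissible vectors $z_0,\ldots,z_s$ whose linear relations form a one-dimensional
space, and whose primitive integer relation $\lambda$ satisfies
\[
|\lambda_1|\ge(P/2n^4)^{n-3}.
\]
\end{Lemma}

\begin{proof}
Note that $\binom s2<\gamma\le n^2$, and so $w_j<\gamma n\le n^3$ for all $j$.

\emph{Step 1: admissible vectors.} Let $1\le k\le s-1$, and let $X,Y\in\NN$
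satisfy
\begin{equation}\label{line}
w_kX+w_{k+1}Y=\gamma P .
\end{equation}
We claim that $p=Xe_k+Ye_{k+1}$ is the positive part of an admissible vector. Put
$K=X+Y\ge1$ and $y=N+\beta\cdot p$. Equation \eqref{line} says that
$\gamma y=\gamma b+c\cdot p$, so $y\ge0$. If $\varepsilon=1$, then $b=0$ and
$\gamma y\le K\binom s2<\gamma K$, so $y\leq K-1$. Hence
$q=ye_*+(K-1-\varepsilon y)e_0$ is nonnegative. Since
\[
Bp=(K,\,y-N,\,\gamma y-\gamma b)^T,\qquad Bq=(K-1,\,y,\,\gamma y)^T,
\]
the vector $p-q$ is admissible.

\emph{Step 2: solutions of \eqref{line}.} The number $\gcd(w_k,w_{k+1})$ divides
$w_{k+1}-w_k=\gamma+k$, and it divides $2\big(k(\gamma+k)-w_k\big)=k(k+1)$. Now
$\gamma+k=(\gamma-1)+(k+1)$ is coprime to $k+1$, because $\gamma-1$ is a prime
larger than $k+1$. So $\gcd(w_k,w_{k+1})$ divides $k$, and therefore it divides
$\gamma$. Thus \eqref{line} has integer solutions.

For $1\le k\le s-1$, choose a solution $(X_k,Y_k)$ with $1\le Y_k\le w_k$. For
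$k=s-1$, choose also a solution $(X',Y')$ with $0\le X'<w_s$. Then
\begin{equation}\label{sizes}
1\le Y_k\le n^3,\qquad 0\le X'\le n^3,\qquad X_k,\,Y'\ge P/n-n^3>0 .
\end{equation}
Since $w_1=\gamma$, the pair $(P,0)$ is a solution for $k=1$. Put $Y_0=P$. By
Step~1 there are admissible vectors $z_0,\ldots,z_s$ with
\[
z_0^+=Y_0e_1,\qquad z_k^+=X_ke_k+Y_ke_{k+1}\ \ (1\le k\le s-1),\qquad
z_s^+=X'e_{s-1}+Y'e_s .
\]

\emph{Step 3: the relation.} Suppose that a linear combination
$z=\sum\lambda_iz_i$ vanishes in the coordinates $1,\ldots,s$. Then
$0=w\cdot z=\gamma P\sum\lambda_i$, so $Bz=(\sum\lambda_i)\zeta=0$. As $z$ is
supported on $\{*,0\}$, it is zero. Hence the relations among the $z_i$ are exactly
the solutions of
\begin{align*}
\lambda_{k-1}Y_{k-1}+\lambda_kX_k&=0\qquad(1\le k\le s-2),\\
\lambda_{s-2}Y_{s-2}+\lambda_{s-1}X_{s-1}+\lambda_sX'&=0,\\
\lambda_{s-1}Y_{s-1}+\lambda_sY'&=0 .
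\end{align*}
All $Y_k$ are nonzero, so $\lambda_s$ is free and determines the other unknowns.
The solution space is therefore one-dimensional, and the primitive integer
solution has $|\lambda_s|\ge1$.

Put $\sigma=P/2n^4\ge2$, and note that $(P/n-2n^3)/n^3\ge\sigma$. The last
equation and \eqref{sizes} give $|\lambda_{s-1}|\ge\sigma|\lambda_s|$. If
$2\le k\le s-1$ and $|\lambda_k|\ge|\lambda_s|$, then
\[
|\lambda_{k-1}|\ge|\lambda_k|\,\frac{X_k-X'}{Y_{k-1}}\ge\sigma|\lambda_k| .
\]
By descending induction, $|\lambda_1|\ge\sigma^{s-1}=\sigma^{n-3}$.
\end{proof}

\section{A monotone form of the Steinitz lemma}
\label{steinitz}

The Steinitz lemma orders a family of vectors with sum zero so that all partial
sums are small. We need to know in addition which vectors account for the
difference of two partial sums, and with which signs. The next lemma provides this
information.

\begin{Lemma}\label{path}
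Let $g_1,\ldots,g_R$ lie in a real vector space $V$ of dimension $d$, and let
$\omega_1,\ldots,\omega_R>0$ satisfy $\sum\omega_ig_i=0$. Then there is a
continuous path $x(\tau)$, $0\le\tau\le1$, from $0$ to $\omega$ in $\RR^R$, with
nondecreasing coordinates, such that for every $\tau$
\begin{enumerate}
\item[(i)] $\sum_i x_i(\tau)g_i=0$, and
\item[(ii)] at most $d^2+d+1$ indices $i$ satisfy $0<x_i(\tau)<\omega_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call $i$ \emph{open} at $x$ if $0<x_i<\omega_i$. We use induction on $d$. If $d=0$,
raise the coordinates one after another.

Let $d\ge1$. We build the path in stages, each of which starts and ends at a point
with at most $d$ open indices. Suppose that we have reached such a point
$x\ne\omega$. Let $F$ be its set of open indices; if there are none, let $F$
consist of one index with $x_i=0$. The polytope
\[
Z=\Big\{z:\ 0\le z\le\omega-x,\ \ \sum z_ig_i=0,\ \
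z_i=\omega_i-x_i\text{ for }i\in F\Big\}
\]
contains $\omega-x$. Let $z$ be a vertex of $Z$ that minimises $\sum z_i$, and put
\[
J=\{i\notin F:z_i>0\},\qquad F'=\{i\in J:z_i<\omega_i\}.
\]
Note that $x_i=0$ for $i\in J$. Since $z$ is a vertex, the $g_i$ with $i\in F'$ are
linearly independent, so $|F'|\le d$. Moreover $F'$ is the set of open indices at
$x+z$. The current stage will go from $x$ to $x+z$. It brings the coordinates in
$F$ to their final values, so finitely many stages suffice.

If $J=\emptyset$, move along the segment from $x$ to $x+z$. Suppose that
$J\neq\emptyset$. No nontrivial nonnegative combination of the $g_i$, $i\in J$, is
zero, since subtracting a small multiple of it from $z$ would contradict
minimality. By Gordan's theorem there is a linear form $\psi$ with $\psi(g_i)>0$
for all $i\in J$. Put
\[
v=\sum_{i\in J}z_ig_i=-\sum_{i\in F}z_ig_i .
\]
Then $\psi(v)>0$, so $V/\RR v$ has dimension $d-1$. Apply the induction hypothesis
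in this quotient to the $g_i$, $i\in J$, with the weights $z_i$. We obtain
nondecreasing continuous functions $z_i(\tau)$, $i\in J$, running from $0$ to
$z_i$, such that $\sum_{i\in J}z_i(\tau)g_i=\mu(\tau)v$ for some real $\mu(\tau)$.
Applying $\psi$ shows that $\mu$ is continuous and nondecreasing, with $\mu(0)=0$
and $\mu(1)=1$.

Put $z_i(\tau)=\mu(\tau)z_i$ for $i\in F$, and $z_i(\tau)=0$ for
$i\notin F\cup J$. The path $x+z(\tau)$ is nondecreasing and satisfies (i). An
index that is open at $x+z(\tau)$ lies in $F\cup F'$, or else lies in $J$ and
satisfies $0<z_i(\tau)<z_i$. The number of open indices is therefore at most
$2d+(d-1)^2+(d-1)+1=d^2+d+1$.
\end{proof}

\begin{Lemma}\label{block}
Let $\MA$ be a monomial curve in $\mathbb{A}^n$, $n\ge3$, and put $Q=n^2$. Let
$g_1,\ldots,g_R\in\ML(\MA)$ have sum zero and coordinates of absolute value at most
$a$, where $a\geq1$ is an integer. Assume that
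\[
R>18\,Q^8(2Qa)^{n-3}.
\]
Then there are a nonempty proper subset $S\subset\{1,\ldots,R\}$, a vector
$h\in\ML(\MA)$ with $\supp h\subseteq\{1,2,3\}$, and real numbers
$\theta_i\in[0,1-1/Q]$, fewer than $2Q$ of them nonzero, such that
\begin{equation}\label{blocksum}
\sum_{i\in S}g_i=2Q^2h=\sum_{i\in S}\theta_ig_i-\sum_{i\notin S}\theta_ig_i .
\end{equation}
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{path} with $d=n-1$ and all $\omega_i=1$. Every point of the path
has at most $n^2-n+1\le Q-1$ non-integral coordinates. Put
$K=\lfloor R/2Q\rfloor$, and choose points $x^0\le x^1\le\cdots\le x^{K-1}$ on the
path with $\sum_ix^k_i=2Qk$.

For each $k$, one of the $Q$ open intervals $(\nu/Q,(\nu+1)/Q)$, $0\le\nu<Q$,
contains no coordinate of $x^k$. Choose such a $\nu=\nu_k$, and put
\[
I_k=\{i:x_i^k\ge(\nu_k+1)/Q\},\qquad v_k=\sum_{i\in I_k}g_i .
\]
Since $\sum_i x_i^kg_i=0$, we have
\[
v_k=\sum_{i\in I_k}(1-x_i^k)g_i-\sum_{i\notin I_k}x_i^kg_i .
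\]
Only non-integral coordinates of $x^k$ contribute to these sums, so
$|v_k(j)|\le(Q-1)a$ for all $j$.

Give $k$ a label that consists of $\nu_k$, the integers $v_k(4),\ldots,v_k(n)$, and
the residues of $v_k(1),v_k(2),v_k(3)$ modulo $2Q^2$. The number of labels is at
most
\[
Q\,(2Qa)^{n-3}(2Q^2)^3=8Q^7(2Qa)^{n-3}<K .
\]
So two indices $k<k'$ have the same label. Write $\nu=\nu_k=\nu_{k'}$. Then
$I_k\subseteq I_{k'}$, and we put $S=I_{k'}\setminus I_k$. The sum
$\sum_{i\in S}g_i=v_{k'}-v_k$ equals $2Q^2h$ for an integer vector $h$ supported on
$\{1,2,3\}$, and clearly $h\in\ML(\MA)$.

Let $y=x^{k'}-x^k$. Put $\theta_i=1-y_i$ for $i\in S$ and $\theta_i=y_i$ for
$i\notin S$. Since $\sum y_ig_i=0$, the second equality in \eqref{blocksum} holds.
If $i\in S$, then $x_i^k\le\nu/Q$ and $x_i^{k'}\ge(\nu+1)/Q$, so
$1/Q\le y_i\le 1$. If $i\notin S$, then $x_i^k$ and $x_i^{k'}$ both lie in
$[0,\nu/Q]$ or both lie in $[(\nu+1)/Q,1]$, so $0\le y_i\le1-1/Q$. In both cases
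$\theta_i\in[0,1-1/Q]$. Also $\theta_i=0$ whenever $x_i^k$ and $x_i^{k'}$ are both
integers, so fewer than $2Q$ of the $\theta_i$ are nonzero.

Finally, $\big||S|-\sum y_i\big|\le\sum\theta_i<2Q$, while
$2Q\le\sum y_i\le R-2Q$. Hence $0<|S|<R$.
\end{proof}

\section{Markov complexity of monomial curves}
\label{curves}

We now prove the main result. The lower bound comes directly from
Section~\ref{family}. For the upper bound, we use the set $S$ of Lemma~\ref{block}
to construct a point of the fiber to which Proposition~\ref{criteria}(ii) applies.

\begin{Theorem}\label{main}
For all $n\ge3$ and $a\geq1$,
\[
M_n(a)\le 18\,n^{16}\,(2n^2a)^{n-3}.
\]
If $n\ge4$ and $a>4n^4$, then each of the curves $(a-n+1,a-n+2,\ldots,a)$ and
$(1,a-n+2,\ldots,a)$ has Markov complexity at least $(a/3n^4)^{n-3}$. In particular
$M_n(a)=\Theta_n(a^{n-3})$ for every $n\ge3$.
\end{Theorem}

\begin{proof}
\emph{The lower bound.} Up to the order of the exponents, the two curves are
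$\MA_{a-1,1}$ and $\MA_{a,0}$. By Lemmas~\ref{relation} and~\ref{large} with $b=0$,
each has Markov complexity at least
\[
\big((a-1)/2n^4\big)^{n-3}\ge(a/3n^4)^{n-3}.
\]
For $n=3$ the trivial bound $M_3(a)\geq2$ suffices.

\emph{The upper bound.} Let $\MA$ be a curve with exponents at most $a$, and put
$Q=n^2$. Let $\ub\in\ML(\MA^{(r)})$ have type larger than $18Q^8(2Qa)^{n-3}$. We
show that $\ub\notin\MM(\MA^{(r)})$.

Let $g_1,\ldots,g_R$ be a splitting of $\ub$. By Lemma~\ref{lambert} we may apply
Lemma~\ref{block}, and we obtain $S$, $h$ and $\theta_i$. Replacing $S$ by its
complement and $h$ by $-h$ preserves \eqref{blocksum}. Since $h$ has at most three
nonzero coordinates, we may therefore assume that $h$ has at most one positive
coordinate.

Put $p_i=g_i^+$ for $i\in S$ and $p_i=g_i^-$ for $i\notin S$. As
$\sum g_i^+=\sum g_i^-$, we have
\begin{equation}\label{excess}
\sum_ip_i=\sum_ig_i^-+\sum_{i\in S}g_i=\sum_ig_i^++2Q^2h .
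\end{equation}
We shall remove the excess $2Q^2h$ without losing any element of the supports of
the $p_i$. More precisely, we claim that there are $\kappa_i\in\NN$ with
$\sum\kappa_i=2Q^2$ such that the vectors $p_i'=p_i-\kappa_ih$ satisfy
\begin{equation}\label{keep}
p_i'\in\NN^n\qquad\text{and}\qquad\supp p_i\subseteq\supp p_i' .
\end{equation}

This is clear if $h=0$. Otherwise $h$ has exactly one positive coordinate $h(j)$,
and \eqref{keep} holds as soon as $\kappa_i=0$ or $\kappa_ih(j)<p_i(j)$. Let
$\bar\kappa_i$ be the largest nonnegative integer with this property. Then
$\bar\kappa_i\ge p_i(j)/h(j)-1$. Let $E=\{i:\theta_i\ne0\}$. We have
$g_i(j)\le p_i(j)$ for $i\in S$ and $-g_i(j)\le p_i(j)$ for $i\notin S$, so
\eqref{blocksum} gives
\[
2Q^2h(j)\le\Big(1-\frac1Q\Big)\sum_{i\in E}p_i(j).
\]
Since $|E|<2Q$, it follows that
\[
\sum_{i\in E}\bar\kappa_i\ \ge\ \frac{2Q^3}{Q-1}-|E|\ >\ 2Q^2 .
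\]
So we can choose $0\le\kappa_i\le\bar\kappa_i$ with sum $2Q^2$, which proves the
claim.

Now $g_i^+-p_i'\in\ML(\MA)$ for all $i$, and $\sum p_i'=\sum g_i^+$ by
\eqref{excess}. For each row $u_\rho$ of $\ub$, let $t_\rho$ be the sum of the
$p_i'$ over the summands $g_i$ of that row. The splitting is conformal, so
$u_\rho^+$ and $u_\rho^-$ are the sums of the corresponding $g_i^+$ and $g_i^-$.
Hence the matrix $\tb$ with rows $t_\rho$ lies in $\MF_\ub$.

Choose $i\in S$. Then $p_i=g_i^+\ne0$, and \eqref{keep} shows that $\supp\tb$
meets $\supp\ub^+$. Choose $i\notin S$. Then $p_i=g_i^-\ne0$, so $\supp\tb$ also
meets $\supp\ub^-$. By Proposition~\ref{criteria}(ii),
$\ub\notin\MM(\MA^{(r)})$.
\end{proof}

\begin{Remark}
In $\mathbb{A}^4$ the construction can be made completely explicit. Let $a\ge8$,
$\MA=(a-3,a-2,a-1,a)$ and $T=\lfloor(a-2)/3\rfloor$. The vectors
\[
z_i=(i,\ a-1-3i,\ -(a-2-3i),\ -i),\qquad 0\le i\le T,
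\]
with their coordinates reversed, are admissible for $\varepsilon=\gamma=1$, $b=0$
and $N=a-1$. They satisfy $(T-1)z_0-Tz_1+z_T=0$, and $z_0,z_1$ are linearly
independent. Lemma~\ref{relation} therefore gives
\[
m(a-3,a-2,a-1,a)\ge2\lfloor(a-2)/3\rfloor .
\]
For example, $m(21,22,23,24)\ge14$. For the curve $(1,5,20,24)$, which has the same
largest exponent, the computations in \cite{KT} give the lower bound $6$.
\end{Remark}

A curve $(1,a_2,\ldots,a_n)$ is a complete intersection, since its ideal is
generated by the $n-1$ binomials $x_j-x_1^{a_j}$. Theorem~\ref{main} thus also gives
the sharp form of the result of \cite{KT} on complete intersections.

\begin{Corollary}
For every $n\ge4$, the largest Markov complexity of a complete intersection
monomial curve in $\mathbb{A}^n$ with exponents at most $a$ is
$\Theta_n(a^{n-3})$.
\end{Corollary}

\section{Markov complexity of matrices of higher rank}
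\label{higher}

In rank at least two, the bound $m(A)\le g(A)$ turns out to give the correct order.
We first estimate $g(A)$. The argument is that of \cite{EHK}, except that we count
only the points of the lattice $\ML(A)$. It uses the Steinitz lemma in the form of
\cite{GS}: vectors of norm at most $1$ and sum zero in a $k$-dimensional normed
space can be ordered so that all partial sums have norm at most $k$.

\begin{Proposition}\label{graver}
Let $A$ be an integer matrix with $n$ columns, of rank $d$ with $1\le d<n$, and with
entries of absolute value at most $a$. Put $k=n-d$. Then
\[
g(A)\le(2k^2+1)^k\,(d!\,a^d)^{k-1}.
\]
\end{Proposition}

\begin{proof}
We may assume that $A$ has $d$ rows. Let $D\le d!\,a^d$ be the largest absolute
value of a maximal minor, divided by the greatest common divisor of all maximal
minors. By Cramer's rule, the circuits of $A$ (the primitive kernel vectors of
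minimal support) have coordinates of absolute value at most $D$. By
Carath\'eodory's theorem, an element of $\MG(A)$ is a conformal sum of positive real
multiples of at most $k$ circuits, and none of the multipliers can exceed $1$; see
\cite[Chapter 4]{St}. So its coordinates have absolute value at most $kD$.

Let $g_1,\ldots,g_R$ be a splitting of an element of $\MG(A^{(r)})$. No nonempty
proper subfamily has sum zero. In a Steinitz ordering, the $R$ partial sums are
therefore distinct points of $\ML(A)\cap[-k^2D,k^2D]^n$.

Write $A=(A_0\,|\,A_1)$, after reordering the columns, where $A_0$ is a $d\times d$
submatrix with $|\det A_0|$ maximal. The projection to the last $k$ coordinates is
injective on $\ML(A)$. Its image is the kernel of the surjection
$\ZZ^k\to A\ZZ^n/A_0\ZZ^d$, $x\mapsto A_1x$, whose target has order $D$. Hence the
image has index $D$ and contains $D\ZZ^k$, so it has exactly $D^{k-1}$ points in
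every translate of $[0,D)^k$. The cube $[-k^2D,k^2D]^k$ is covered by $(2k^2+1)^k$
such translates. Thus $R\le(2k^2+1)^kD^{k-1}$.
\end{proof}

\begin{Theorem}\label{matrices}
Let $n\geq4$ and $2\le d\le n-2$. The largest Markov complexity of an integer matrix
of rank $d$ with $n$ columns and entries of absolute value at most $a$ is
$\Theta_n(a^{d(n-d-1)})$. Consequently
$f(a,n)=\Theta_n\big(a^{\lfloor (n-1)^2/4\rfloor}\big)$.
\end{Theorem}

\begin{proof}
The upper bound is Proposition~\ref{graver}. For the lower bound, let $a$ be large
and apply Section~\ref{family} with $n'=n-d+2\geq4$ in place of $n$. Take $\gamma$
as in \eqref{gamma} for $n'$, and
\[
\varepsilon=0,\qquad b=\lfloor a/2n^2\rfloor,\qquad N=b^d .
\]
We describe $\Lambda\subset\ZZ^{n'}$ by equations with small coefficients. Introduce
unknowns $\xi_1,\ldots,\xi_{d-2}$, and write $\xi_0$ for the linear form $c\cdot z$.
Let $A$ be the $d\times n$ matrix of the system
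\[
\gamma b\,\alpha\cdot z+\xi_0=0,\qquad
\xi_i-b\,\xi_{i-1}=0\ \ (1\le i\le d-2),\qquad
\gamma\,\beta\cdot z-b\,\xi_{d-2}=0
\]
in the unknowns $(z,\xi_1,\ldots,\xi_{d-2})$. For $b\geq n$, its entries have
absolute value at most $2\gamma b\le a$. With $\ell=\alpha\cdot z$, the system is
equivalent to
\[
c\cdot z=-\gamma b\ell,\qquad\beta\cdot z=-N\ell,\qquad
\xi_i=b^i\,(c\cdot z)\ \ (1\le i\le d-2).
\]
So the projection to the first $n'$ coordinates is an isomorphism
$\ML(A)\to\Lambda$. In particular $\ML(A)$ has rank $n'-2=n-d$, and $A$ has rank
$d$.

Let $\ub$ be the matrix that Lemma~\ref{relation} associates with the vectors of
Lemma~\ref{large}. Lifting its rows gives an element
$\tilde\ub\in\ML(A^{(r)})$ of the same type $r$. Let $\tb\in\MF_{\tilde\ub}$. By
Lemma~\ref{relation}(i), the first $n'$ columns of $\tb$ form $\ub^+$ or $\ub^-$.
The rows of $\tilde\ub^+-\tb$ lie in $\ML(A)$, where the projection is injective, so
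$\tilde\ub^+-\tb$ is $0$ or $\tilde\ub$. Thus
$\MF_{\tilde\ub}=\{\tilde\ub^+,\tilde\ub^-\}$, and $\tilde\ub$ is indispensable.
Therefore
\[
m(A)\ge\Big(\frac{b^d-b}{2n^4}\Big)^{n-d-1},
\]
which has order $a^{d(n-d-1)}$.

Finally, matrices of rank $0$ or $n$ have Markov complexity at most $2$, and
Proposition~\ref{graver} covers all other ranks. The maximum of $d(n-d-1)$ is
$\lfloor(n-1)^2/4\rfloor$. It is attained at $d=\lceil(n-1)/2\rceil$, which lies
between $2$ and $n-2$.
\end{proof}

\begin{Remark}\label{gravercurve}
For curves, Proposition~\ref{graver} gives $g(\MA)=O_n(a^{n-2})$. This order is
attained by $\MA=(a_1,\ldots,a_n)=(a-n+1,\ldots,a)$, for $n\geq 3$. Indeed, read the
indices modulo $n$, and put $l_i=\lcm(a_i,a_{i+1})$ and $l=\lcm(a_1,\ldots,a_n)$.
The circuits $z_i=l_i(e_i/a_i-e_{i+1}/a_{i+1})$ satisfy, up to scaling, only the
primitive relation $\sum(l/l_i)z_i=0$. So the matrix with $l/l_i$ rows equal to
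$z_i$, for each $i$, lies in the Graver basis of a Lawrence lifting of $\MA$. Its
type is at least $l/a^2$, and
\[
l\ge\frac{\prod_ia_i}{\prod_{i<j}\gcd(a_i,a_j)}\ge\frac{(a-n+1)^n}{n^{n^2}} .
\]
Thus $n$ consecutive exponents give Markov complexity $\Theta_n(a^{n-3})$ and Graver
complexity $\Theta_n(a^{n-2})$, and both orders are the largest possible for
monomial curves.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AT} S. Aoki and A. Takemura, \emph{Minimal basis for a connected Markov
chain over $3\times3\times K$ contingency tables with fixed two-dimensional
marginals}, Aust. N. Z. J. Stat. 45 (2003), 229--249.

\bibitem{BO} Y. Berstein and S. Onn, \emph{The Graver complexity of integer
programming}, Ann. Comb. 13 (2009), 289--296.

\bibitem{CKT} H. Charalambous, A. Katsabekis and A. Thoma, \emph{Minimal systems of
binomial generators and the indispensable complex of a toric ideal}, Proc. Amer.
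Math. Soc. 135 (2007), 3443--3451.

\bibitem{CTV} H. Charalambous, A. Thoma and M. Vladoiu, \emph{Markov complexity of
monomial curves}, J. Algebra 417 (2014), 391--411.

\bibitem{DS} P. Diaconis and B. Sturmfels, \emph{Algebraic algorithms for sampling
from conditional distributions}, Ann. Statist. 26 (1998), 363--397.

\bibitem{EHK} F. Eisenbrand, C. Hunkenschr\"oder and K.-M. Klein, \emph{Faster
algorithms for integer programs with block structure}, arXiv:1802.06289.

\bibitem{EW} F. Eisenbrand and R. Weismantel, \emph{Proximity results and faster
algorithms for integer programming using the Steinitz lemma}, arXiv:1707.00481.

\bibitem{GS} V. S. Grinberg and S. V. Sevast'yanov, \emph{Value of the Steinitz
constant}, Funct. Anal. Appl. 14 (1980), 125--126.

\bibitem{He} J. Herzog, \emph{Generators and relations of abelian semigroups and
semigroup rings}, Manuscripta Math. 3 (1970), 175--193.

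\bibitem{HS} S. Ho\c{s}ten and S. Sullivant, \emph{A finiteness theorem for Markov
bases of hierarchical models}, J. Combin. Theory Ser. A 114 (2007), 311--321.

\bibitem{KT} D. Kosta and A. Thoma, \emph{Unboundedness of Markov complexity of
monomial curves in $\mathbb{A}^n$ for $n\ge4$}, arXiv:1809.09932.

\bibitem{La} J.-L. Lambert, \emph{Une borne pour les g\'en\'erateurs des solutions
enti\`eres positives d'une \'equation diophantienne lin\'eaire}, C. R. Acad. Sci.
Paris S\'er. I Math. 305 (1987), 39--40.

\bibitem{Onn} S. Onn, \emph{Nonlinear Discrete Optimization}, European Mathematical
Society, Z\"urich, 2010.

\bibitem{OTV} S. Onn, A. Thoma and M. Vladoiu, \emph{Asymptotic behavior of Markov
complexity}, J. Pure Appl. Algebra 228 (2024), 107589. Statement numbers refer to
arXiv:2210.01686.

\bibitem{SS} F. Santos and B. Sturmfels, \emph{Higher Lawrence configurations},
J. Combin. Theory Ser. A 103 (2003), 151--164.

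\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University
Lecture Series 8, American Mathematical Society, 1996.

\end{thebibliography}

\end{document}
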